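# Disorder-enhanced winding number and protected delocalization in a Weyl nodal loop semimetal of arbitrarily large size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small clusters indicate that chiral disorder turns a Weyl nodal loop semimetal into a topological metal with more surface states than the clean crystal. We study this phase rigorously, at fixed weak disorder $W$ and for all sufficiently large samples. The winding number per unit area is $\nu_0+\kappa W^2$ up to an error $W^3\ln^5(1/W)$, with an explicit coefficient $\kappa>0$. A semi-infinite sample has at least this density of exact zero-energy surface states. The fractional value of the winding density forbids Anderson localization at zero energy. The Kubo conductivity, averaged over a narrow range of bond dimerization, stays finite and nonzero in every direction as the level broadening vanishes. Strong intracell disorder removes both the winding number and the delocalization, so in that model a transition must occur.

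---

The invariants of a topological insulator survive disorder because a spectral gap or a mobility gap protects them. A semimetal has no such protection. In a Weyl nodal loop (WNL), the winding number per unit area and the density of drumhead states equal the fraction of the surface Brillouin zone enclosed by the loop [1]. This fraction is not quantized, and no general principle says that it changes little under weak disorder.

Most of what is known about disordered WNLs is numerical [2–5]. Silva *et al.* [3] considered disorder that preserves chiral symmetry and found a metal with a nonzero winding number. On clusters of $12^3$ cells, this number grows at weak disorder. They estimated the number of surface states indirectly and left transport open. For strong intracell disorder they did not see the winding number vanish, which they attributed to finite size. Xiao *et al.* [5] related the winding number to Lyapunov exponents and argued that the localization length diverges while the winding density varies continuously; see also Refs. [6,7].

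Existing analytical results do not decide these questions. The bulk-boundary correspondence of Schulz-Baldes and Stoiber [8] assumes a pseudogap or a mobility gap. Burkov [9] argues that mirror-protected nodal lines have no protection against localization, but this concerns a different symmetry. The recently announced proof of extended states in three dimensions [10] treats the scalar Anderson model.

Here we prove, for the model of Ref. [3], that the enhancement of the winding number and of the surface states persists at every large size, and we compute it (Theorem 1). We then show that the bulk cannot be localized (Theorem 2), obtain its window-averaged conductivity (Theorem 3), and show that strong intracell disorder gives a trivial insulator (Theorem 4).

The obstacle is that a determinant per site can be discontinuous under small perturbations of a gapless matrix [11], and the Born series is not known to converge. We therefore prove only upper bounds, but for complex disorder strength. Subharmonicity then converts them into lower bounds. This adapts an idea used for Lyapunov exponents by Herman and by Sorets and Spencer [12].

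In the orbital basis, the Hamiltonian on the cubic lattice is

$$
H=\begin{pmatrix}0&h\\ h^\dagger&0\end{pmatrix},\qquad h=h_0+WV,\qquad h_0(\mathbf k)=\xi(\mathbf p)+ae^{-ik_z}+be^{ik_z}. \tag{1}
$$

Here $\mathbf p=(k_x,k_y)$, $\xi=t_x\cos k_x+t_y\cos k_y-m$ and $a,b=(1\pm t_2)/2$. As in Ref. [3], $t_x=1.1$, $t_y=0.9$, $m=2.12$ and $t_2=0.8$. The nonzero elements of $V$ are

$$
V(\mathbf r,\mathbf r)=\omega^0_{\mathbf r},\qquad V(\mathbf r,\mathbf r+\mathbf e_j)=V(\mathbf r+\mathbf e_j,\mathbf r)=\tfrac{\beta}{2}\,\omega^j_{\mathbf r},
$$

with all $\omega$ independent and uniform on $[-\frac12,\frac12]$. Full chiral disorder is $\beta=1$ and intracell disorder is $\beta=0$. The loop lies at $k_z=0$, $\xi=-1$.

We write $\mathbb E$ for the disorder average, $\int_{\mathbf k}$ and $\int_{\mathbf p}$ for normalized zone integrals, and $\ell=\ln(1/W)$. The enclosed fraction is $\nu_0=\int_{\mathbf p}\Theta(\xi+1)$, and $\mathcal L[\varphi]=\int_{\mathbf p}\delta(\xi+1)\varphi$ is an integral along the loop. Constants $C,c>0$, and those implied by $O(\cdot)$, are independent of $W$ and of the size.

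A sample has $N=L^2L_z$ cells. It is periodic along $x$ and $y$ and twisted along $z$, with $\psi(\mathbf r+L_z\mathbf e_z)=e^{-i\theta}\psi(\mathbf r)$. For a hopping matrix $X$, let $X_{\mathbf g}(\mathbf r,\mathbf r')=e^{\mathbf g\cdot(\mathbf r-\mathbf r')}X(\mathbf r,\mathbf r')$ [13]. We write $X_g$ when $\mathbf g=g\mathbf e_z$, and define

$$
f[X]=\frac1N\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|\det X| .
$$

The invariant $\nu$ is the winding number of $\det h$ as $\theta$ goes from $0$ to $2\pi$ [5]. Since $\det h_g$ is a Laurent polynomial in $\lambda=e^{L_zg+i\theta}$, Jensen's formula shows that $f[h_g]$ is convex in $g$ and that

$$
\nu/L^2=\partial_g f[h_g]\big|_{g=0}. \tag{2}
$$

If $\det h$ vanishes at some $\theta$, we define $\nu$ by the right derivative.

Finally, let $\mathcal G_{\mathbf r}=\int_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}/h_0(\mathbf k)$. The Born self-energy $\Sigma=\mathbb E[V\mathcal GV]$ is

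$$
\Sigma(\mathbf k)=\frac{2+3\beta}{24}\,\mathcal G_{\mathbf 0}+\frac{\beta}{48}\sum_{|\mathbf e|=1}\mathcal G_{\mathbf e}\,e^{i\mathbf k\cdot\mathbf e}. \tag{3}
$$

**Theorem 1.** *There is $W_0>0$ such that, for $0<W\le W_0$ and all $L,L_z\ge L_0(W)$,*

$$
\frac{\nu}{L^2}=\nu_0+\kappa W^2+O(W^3\ell^5),\qquad \kappa=-\mathcal L[\Sigma(\mathbf p,0)]>0, \tag{4}
$$

*with probability at least $1-C/(NW^{12})$. The semi-infinite sample $z\ge1$ with cross section $L\times L$ almost surely has at least $(\nu_0+\kappa W^2-CW^3\ell^5)L^2$ independent zero-energy eigenstates with decay length at most $W^{-3}$.*

The proof uses two lemmas.

**Lemma 1.** *Let $\Pi\not\equiv0$ be a polynomial of degree at most two in each of $n$ independent variables, each uniform on an interval. Then $\operatorname{Var}\ln|\Pi|\le Cn$. If the endpoints of every interval move by at most a fraction $\alpha\le1/4$ of its length, $\mathbb E\ln|\Pi|$ changes by at most $Cn\sqrt\alpha$.*

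*Proof.* Rescale one variable $v$ to $[-\frac12,\frac12]$ and fix the others. Then $\ln|\Pi|$ is a constant plus at most two terms $\ln|v-z|-\ln(1+|z|)$. These are bounded in $L^2[-1,1]$ uniformly in $z\in\mathbb C$. The Efron–Stein inequality gives the variance bound. The old and new densities of $v$ differ by $C\sqrt\alpha$ in $L^2$, so replacing the variables one at a time gives the second bound. ∎

**Lemma 2.** *Let $u$ be subharmonic on $|\zeta|<4W$, with $u(0)$ finite and $u\le u(0)+\Delta$. For $\alpha\le1/2$, the mean of $u$ over the real segment $[W,(1+\alpha)W]$ is at least $u(0)-C\Delta\ln(1/\alpha)$.*

*Proof.* Scale to $W=1$. By the Riesz decomposition, $u(0)+\Delta-u$ is a nonnegative harmonic function plus $\int\mathcal D(\zeta,z)\,d\mu(z)$, where $\mathcal D$ is the Green function of the disc and $\mu\ge0$. Its value at the origin is $\Delta$.

On the segment, Harnack's inequality bounds the harmonic part, and $\mathcal D(\cdot,z)$ for $|z|\ge2$, by $C$ times their values at the origin. For $|z|<2$ we have $\mathcal D(0,z)\ge\ln2$, while $\mathcal D(\zeta,z)\le\ln(8/|\zeta-z|)$ has mean at most $C\ln(1/\alpha)$. ∎

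We also need three facts about clean systems. Let $q(\mathbf k)$ be a nearest-neighbor Bloch function with coefficients close to those of $h_0$. Its real and imaginary parts are smooth coordinates transverse to its nodal line, which gives the first two facts.

- The region $|q|<t$ has volume at most $Ct^2$.
- The integrals $\Phi[q]=\int_{\mathbf k}\ln|q|$ and $\int_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}/q$ are smooth in the coefficients of $q$.
- We have $f[q]\to\Phi[q]$ as $L\to\infty$, because $f[q]$ is a Riemann sum in $\mathbf p$ of the continuous function $\int\frac{dk_z}{2\pi}\ln|q|$.

We choose $L_0(W)$ so that all momentum sums below are within $W^6$ of their integrals, uniformly in $\theta$.

To prove Eq. (4), we expand around the renormalized loop. For $|g|\le2W^3$, set

$$
q=h_0-W^2\Sigma,\qquad h(\zeta)=q+\zeta V+\zeta^2\Sigma,\qquad u(\zeta)=\mathbb E f[h(\zeta)_g].
$$

Then $h(W)=h$. The function $u$ is subharmonic, being an average of logarithms of moduli of polynomials in $\zeta$. We claim that

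$$
u(\zeta)\le u(0)+\operatorname{Re}P(\zeta)+CW^6\ell^4\qquad(|\zeta|\le4W), \tag{5}
$$

where $P$ is a polynomial of degree at most five that vanishes at $0$ and *does not depend on $g$*.

Let $\tilde q=q$ where $|q|\ge W^3$ and $\tilde q=W^3$ elsewhere. Put

$$
G=1/\tilde q,\qquad \tilde\Sigma=\mathbb E[VGV],\qquad X=VGV-\tilde\Sigma .
$$

Let $\tau$ be $N^{-1}\operatorname{tr}$ averaged over disorder and $\theta$, and let $\|Y\|_2^2=\tau(Y^\dagger Y)$. The clean facts give

$$
\|G\|_2^2\le C\ell,\qquad \int_{\mathbf k}|G-1/q|\le CW^3,\qquad G_{\mathbf r}=\mathcal G_{\mathbf r}+O(W^2)\quad(|\mathbf r|\le1).
$$

In particular, the operator norm of $\tilde\Sigma-\Sigma$ is $O(W^2)$.

Write $V=\sum_i\omega_iU_i$, with at most $4N$ terms, each supported on a site or a bond. In the plane-wave basis $|(U_i)_{\mathbf k\mathbf k'}|\le1/N$, so $\mathbb E|V_{\mathbf k\mathbf k'}|^2\le C/N$. The elements of $X$ are centered quadratic forms in the $\omega_i$, so

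$$
\mathbb E|X_{\mathbf k\mathbf k'}|^2\le C\sum_{i,j}|(U_iGU_j)_{\mathbf k\mathbf k'}|^2\le\frac{C}{N^2}\sum_{\mathbf r,\mathbf r'}|G(\mathbf r,\mathbf r')|^2\le\frac{C\ell}{N}.
$$

Since $G$ is diagonal in this basis,

$$
\|G\|_2^2+\|GVG\|_2^2+\|GXG\|_2^2\le C\ell^3. \tag{6}
$$

Now write $h(\zeta)_g=\tilde q+\zeta V+\zeta^2\tilde\Sigma+D$, where

$$
D=(q_g-\tilde q)+\zeta(V_g-V)+\zeta^2(\Sigma_g-\tilde\Sigma),\qquad \|D\|\le CW^3 .
$$

Define $A_1=(\zeta/W)VG$, $A_2=(\zeta/W)^2\tilde\Sigma G$ and $A_3=W^{-3}DG$, and the matrix polynomials

$$
M(s)=1+sA_1+s^2A_2+s^3A_3,\qquad Q(s)=1-sA_1+s^2B,
$$

with $B=A_1^2-A_2=(\zeta/W)^2XG$. Then $M(W)=h(\zeta)_gG$. Also $MQ=1+Y$, with

$$
Y=s^3(A_1B-A_2A_1+A_3)+s^4(A_2B-A_3A_1)+s^5A_3B .
$$

Each term is a bounded matrix times $G$, $GVG$ or $GXG$. By Eq. (6), $\|Y\|_2^2\le C\ell^3|s|^6$ for $|s|\le2$.

This bound limits the number of zeros of $\det M$. The inequality $\ln x\le x-1$ gives

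$$
\ln|\det(1+Y)|\le\operatorname{Re}\operatorname{tr}Y+\tfrac12\operatorname{tr}Y^\dagger Y,
$$

and $\operatorname{tr}Y$ averages to zero on circles centered at $s=0$. Let $Z(r)$ be the mean number, per cell, of zeros $s_j$ of $\det M$ in $|s|\le r$. Each is also a zero of $\det(MQ)$. Jensen's formula on $|s|=2r$ therefore yields

$$
Z(r)\le C\ell^3r^6\quad(r\le1). \tag{7}
$$

In addition, $Z(r)\le3$ for every $r$, because $\det M$ has degree at most $3N$.

Write $\det M(s)=\prod_j(1-s/s_j)$ and apply to each factor the bound

$$
\ln|1-x|+\operatorname{Re}\sum_{k=1}^5\frac{x^k}{k}\le C\min(|x|^5,|x|^6),\qquad x\in\mathbb C .
$$

If $\mathcal T$ is the fifth-order Taylor polynomial of $\tau\ln M(s)$, we obtain

$$
\mathbb Ef[M(W)]-\operatorname{Re}\mathcal T(W)\le C\int\min\Big\{\frac{W^5}{r^5},\frac{W^6}{r^6}\Big\}\,dZ(r)\le CW^6\ell^4. \tag{8}
$$

The terms of $\mathcal T(W)$ without $A_3$ form a polynomial in $\zeta$ that is independent of $g$ and has no constant term. The others are linear in $A_3$ and sum to $\tau[DG\,Q(W)]$. Since $\mathbb EX=0$ and odd moments of $\omega$ vanish, this sum equals

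$$
\tau[(q_g-\tilde q)G]+\zeta^2\big\{\tau[(\Sigma_g-\tilde\Sigma)G]-\tau[(V_g-V)GVG]\big\}.
$$

The $g$ derivative of the braces at $g=0$ is

$$
\frac{\beta}{48}\big[(\mathcal G_{-\mathbf e_z}-G_{-\mathbf e_z})G_{-\mathbf e_z}-(\mathcal G_{\mathbf e_z}-G_{\mathbf e_z})G_{\mathbf e_z}\big]=O(W^2),
$$

and the second derivative is bounded. We may thus set $g=0$ in the braces at a cost $O(W^7)$.

For the terms independent of $\zeta$, recall that $\tilde q$ differs from $q$ on a volume $O(W^6)$. Hence

$$
f[\tilde q]+\operatorname{Re}\tau[(q_g-\tilde q)G]=\Phi[q]+g\,\partial_g\Phi[q_g]\big|_{0}+O(W^6)=u(0)+O(W^6).
$$

Since $u(\zeta)=f[\tilde q]+\mathbb Ef[M(W)]$, this proves Eq. (5). The coefficients of $P$ are at most $C\|G\|^5\le CW^{-15}$.

For the matching lower bound, apply Lemma 2 to $u-\operatorname{Re}P$ with $\alpha=W^{30}$. Its mean over $W'\in[W,(1+\alpha)W]$ is at least $u(0)-CW^6\ell^5$. On this segment $P$ varies by $O(W^{16})$.

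The function $u$ is also nearly constant there. Indeed, $h(W')=h_0+W'V+(W'^2-W^2)\Sigma$. The matrix $\Sigma$ is real, is a scalar for $\beta=0$, and has an antisymmetric part only on the $z$ bonds. Because $t_2\ne0$, multiplying $h(W')$ by a number $1+O(\alpha W^2)$ restores the antisymmetric part of $h$. What remains is a shift of the endpoints of the disorder intervals by a fraction $O(\alpha)$. Lemma 1 gives $u(W')-u(W)=O(W^{15})$, and therefore

$$
\mathbb Ef[h_g]=\Phi[q_g]+\operatorname{Re}P(W)+O(W^6\ell^5),\qquad|g|\le2W^3. \tag{9}
$$

Lemma 1 also gives $\operatorname{Var}f[h_g]\le C/N$. With probability at least $1-C/(NW^{12})$, Eq. (9) thus holds without averaging at $g=-2W^3,-W^3,0,W^3$. The constant $P(W)$ cancels in difference quotients. By convexity, every slope of $f[h_g]$ on $[-W^3,0]$ equals

$$
\partial_g\Phi[q_g]\big|_0+O(W^3\ell^5). \tag{10}
$$

The leading term is the winding density of the clean model $q$, which is the fraction of momenta with $\xi+1-W^2\Sigma(\mathbf p,0)>0$. This fraction is $\nu_0+\kappa W^2+O(W^4)$, as stated in Eq. (4).

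The enhancement thus comes from a self-energy shift, the mechanism proposed for topological Anderson insulators in Ref. [14]. To find its sign, put $w=e^{-ik_z}$:

$$
\mathcal G_{\mathbf r}=\int_{\mathbf p}e^{i\mathbf p\cdot\mathbf r}\oint_{|w|=1}\frac{dw}{2\pi i}\,\frac{w^{-r_z}}{aw^2+\xi w+b}.
$$

We have $-4.12\le\xi<0$. Inside the loop, both roots $w_\pm$ of the denominator lie in the unit disc. Outside it, $0<w_-<1<w_+$. With $S=\sqrt{\xi^2-4ab}$ and $I=\int_{\rm out}S^{-1}$, the residues give

$$
\mathcal G_{\mathbf 0}=-I,\quad \mathcal G_{\pm\mathbf e_{x,y}}=-\int_{\rm out}\frac{\cos k_{x,y}}{S},\quad \mathcal G_{\mathbf e_z}=-\int_{\rm out}\frac1{w_+S},\quad \mathcal G_{-\mathbf e_z}=\frac{\nu_0}{a}-\int_{\rm out}\frac{w_-}{S}.
$$

The loop lies within $|k_x|,|k_y|<\pi/2$, so $\nu_0<1/4$ and $I>0.75/4.12>0.18$. Equation (3) then gives

$$
-\Sigma(\mathbf p,0)\ge\frac{2+\beta}{24}\,I-\frac{\beta\nu_0}{48a}>0 .
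$$

Hence $\kappa>0$ for both kinds of disorder. For intracell disorder, $\kappa=I\,\mathcal L[1]/12$.

We can now count surface states in the semi-infinite geometry. A zero mode on the first orbital satisfies

$$
a_z\phi_{z+1}+h^\parallel_z\phi_z+b_{z-1}\phi_{z-1}=0,\qquad\phi_0=0 .
$$

Here $h^\parallel_z$ acts within layer $z$. The diagonal matrices $a_z$ and $b_z$ have entries $a+\beta W\omega^z_{\mathbf r}/2$ and $b+\beta W\omega^z_{\mathbf r}/2$. The vector $(\phi_z,b_{z-1}\phi_{z-1})$ is propagated by

$$
T_z=\begin{pmatrix}-a_z^{-1}h^\parallel_z&-a_z^{-1}\\ b_z&0\end{pmatrix}.
$$

These matrices are independent and identically distributed. For $W<0.4$ they and their inverses are bounded.

We use two known results. First, $\lambda^{L^2}\det h_g$ is proportional to $\det(\lambda-T_{L_z}\cdots T_1)$ [15]. Second, consider an i.i.d. product of invertible matrices for which $\ln\max(\|T\|,\|T^{-1}\|)$ has a finite second moment. Its ordered eigenvalues satisfy $L_z^{-1}\ln|\lambda_j|\to\gamma_j$ almost surely, where $\gamma_j$ are the Lyapunov exponents [16].

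Let $n_*=(\nu_0+\kappa W^2-CW^3\ell^5)L^2$. By Eq. (10) and the argument principle, at least $L^2+n_*$ eigenvalues obey $|\lambda_j|\le e^{-W^3L_z}$, with probability tending to one as $L_z\to\infty$. So at least $L^2+n_*$ Lyapunov exponents are at most $-W^3$.

By Oseledets' theorem, the initial vectors that decay at least at this rate form a subspace of $\mathbb C^{2L^2}$ of dimension at least $L^2+n_*$. The boundary condition imposes $L^2$ constraints, which leaves at least $n_*$ zero modes. This completes the proof of Theorem 1. ∎

We next consider the bulk, where $h^{-1}$ is an off-diagonal block of the zero-energy Green function.

**Theorem 2.** *For $0<W\le W_0$, all $R\ge R_0(W)$, and every sample with sides larger than $2R+3$,*

$$
\mathbb E\min\Big\{1,\sum_{R\le|\mathbf r|_\infty\le R+1}|h^{-1}(\mathbf r,\mathbf 0)|^2\Big\}\ge\frac{c}{R^3}. \tag{11}
$$

*In particular, no fractional moment of the Green function decays exponentially.*

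The proof shows that faster decay would force $\nu/L^2$ to be an integer, in the spirit of the Lieb–Schultz–Mattis theorem [17]. Let $\epsilon_R(\mathbf r)\le1$ be the minimum of $\|h\psi-\delta_{\mathbf r}\|$ over vectors $\psi$ supported in the cube of radius $R$ around $\mathbf r$. It depends only on the disorder in the cube of radius $R+1$. It does not depend on $\theta$, which can be gauged away in that cube. Truncating $h^{-1}\delta_{\mathbf 0}$ to the cube gives

$$
\epsilon_R(\mathbf 0)^2\le C\min\Big\{1,\sum_{R\le|\mathbf r|_\infty\le R+1}|h^{-1}(\mathbf r,\mathbf 0)|^2\Big\}. \tag{12}
$$

Call a collection of samples *good* if $\sum_{\mathbf r}\epsilon_R(\mathbf r)^2<1$, summed over all their sites. The minimizers are then the columns of a matrix $\Psi$ with $\|h\Psi-1\|<1$, so $h$ is invertible for every $\theta$.

Set $d=4R+4$. We use at most three samples at a time, with sides between $2d$ and $6d$, each having independent disorder within itself. By Markov's inequality, such a collection fails to be good with probability at most $p=CR^3\,\mathbb E\epsilon_R^2$. Suppose that $p<1/11$.

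Let a slab of thickness at least $d$ occur twice, with identical disorder, in a good collection. Cut both copies along the midplane and reconnect them with a matrix $U\in U(2)$ acting on the copy index. That is, multiply the hopping across the cut by $U$ in one direction and by $U^{-1}$ in the other.

Any cube of radius $R+1$ that crosses the cut lies inside the slab. Within it, $U$ is removed by rotating the copy index on one side. Trial vectors with the same residuals therefore exist, and *the reconnected matrix is invertible for every $U$*. This has two consequences.

First, $\nu$ is nearly deterministic. Take independent slabs $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ of thickness $d$ along $z$, and reconnect the periodic samples $\mathsf{AB}$ and $\mathsf{AC}$ inside $\mathsf A$. Along the loop $U=\operatorname{diag}(e^{i\theta},e^{-i\theta})$, the determinant winds $\pm[\nu(\mathsf{AB})-\nu(\mathsf{AC})]$ times. The loop is contractible in $SU(2)$, so this difference vanishes for a good pair.

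Likewise $\nu(\mathsf{AC})=\nu(\mathsf{DC})$ for a good pair. The independent samples $\mathsf{AB}$ and $\mathsf{DC}$ thus agree with probability at least $1-2p$. Hence, for $L_z=2d$ and each cross section $x\times y$, there is an integer $n(x,y)$ that equals $\nu$ with probability at least $1-2p$.

Second, $n$ is additive. Take independent slabs $\mathsf A,\mathsf B,\mathsf C$ of widths $x_1,x_2,x_3\in[d,2d]$ along $x$, and form the samples $\mathsf{AB}$, $\mathsf{BC}$ and $\mathsf{CA}$. In each of the three slabs, deform $U$ from the identity to the exchange matrix. The result is the pair $\mathsf{ABC}$, $\mathsf{ACB}$, and the total winding number along $z$ is unchanged if the collection is good. With probability at least $1-11p>0$, it is good and all five samples take their typical values. Suppressing $y$, we get

$$
n(x_1+x_2)+n(x_2+x_3)+n(x_3+x_1)=2n(x_1+x_2+x_3). \tag{13}
$$

Subtracting the cases $(x_1+1,x_2,d)$ and $(x_1,x_2+1,d)$ shows that $n(x+1)-n(x)$ is a constant integer $j$ for $2d\le x<3d$. The case $(d,d,d)$ gives $3n(2d)=2n(3d)=2n(2d)+2jd$. So $n(x)=jx$ on $[2d,3d]$.

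The same holds along $y$. Thus $n(x,y)/(xy)$ is a constant $J$ on $[2d,3d]^2$, and $Jy$ is an integer for consecutive values of $y$. Hence $J$ is an integer.

For small $W$ and large $R$, however, Theorem 1 gives $0<\nu/(2d)^2<1$ with probability close to one. This contradiction shows that $p\ge1/11$, and Eq. (12) proves Theorem 2. ∎

Delocalization alone would still allow the quasi-localized phase of Ref. [5], which conducts only along $z$. We therefore compute the conductivity along an arbitrary unit vector $\mathbf n$. Let $H_{\mathbf g}$ be the Hermitian chiral Hamiltonian built from $h_{\mathbf g}$; physically, $\mathbf g$ is a bond dimerization. At zero Fermi energy and level broadening $\eta$, the Kubo–Greenwood conductivity of the infinite system is

$$
\sigma_{\mathbf n}(\eta,\mathbf g)=\frac{e^2}{\pi\hbar}\lim_{N\to\infty}\frac1N\,\mathbb E\operatorname{tr}\Big[\Big(v\,\frac{\eta}{H_{\mathbf g}^2+\eta^2}\Big)^2\Big],
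$$

where $v=i[H_{\mathbf g},\hat x]$ and $\hat x=\mathbf n\cdot\mathbf r$.

**Theorem 3.** *For $0<\eta\le W\le W_0$, every $\mathbf n$, and $0<\gamma\le c$,*

$$
\int_{-\gamma}^{\gamma}\frac{\gamma-|t|}{\gamma^2}\,\sigma_{\mathbf n}(\eta,t\mathbf n)\,dt=\frac{e^2}{\pi\hbar}\Big\{\mathcal L\Big[\frac{(\mathbf n\cdot\nabla\xi)^2}{t_2}+t_2n_z^2\Big]+O\Big(\gamma^2+\frac{W^2\ell^2}{\gamma^2}\Big)\Big\}. \tag{14}
$$

*The error is uniform in $\eta$, and the left side has a limit as $\eta\to0$.*

The leading term is the conductivity of the clean loop and is positive for every $\mathbf n$. For $\gamma=\sqrt W$ the error is $O(W\ell^2)$. Interference corrections are therefore small at all length scales, in this averaged sense.

For the proof, define

$$
F_\eta(\mathbf g)=\lim_{N\to\infty}\frac1{2N}\,\mathbb E\ln\det(h_{\mathbf g}^\dagger h_{\mathbf g}+\eta^2).
$$

Uniform approximation of $\ln(x+\eta^2)$ by polynomials shows that the limit exists and does not depend on boundary conditions.

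Take an open box, and let $\Gamma=\operatorname{diag}(1,-1)$ be the chiral operator. Then $H_{\mathbf g+t\mathbf n}=e^{t\Gamma\hat x}H_{\mathbf g}e^{t\Gamma\hat x}$, so the determinant at $\mathbf g+t\mathbf n$ equals $\det(\eta e^{-2t\Gamma\hat x}+iH_{\mathbf g})$. The matrix $K=(\eta+iH_{\mathbf g})^{-1}$ obeys $\Gamma K\Gamma=K^\dagger$ and $K+K^\dagger=2\eta K^\dagger K$. The second derivative of the log-determinant at $t=0$ is therefore

$$
4\eta\operatorname{tr}(\hat x^2K)-4\eta^2\operatorname{tr}(\hat xK^\dagger\hat xK)=2\eta^2\operatorname{tr}\big([\hat x,K]^\dagger[\hat x,K]\big).
$$

Since $[\hat x,K]=KvK$, this is twice the trace in the Kubo formula. At fixed $\eta>0$, $K$ decays exponentially in space (the Combes–Thomas bound), so we may let the box grow and obtain

$$
\sigma_{\mathbf n}(\eta,\mathbf g)=\frac{e^2}{\pi\hbar}\,(\mathbf n\cdot\nabla_{\mathbf g})^2F_\eta(\mathbf g). \tag{15}
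$$

This is a Kubo counterpart of the relation between conductivity and the density of Lyapunov exponents in chiral systems; see Ref. [18].

It remains to estimate $F_\eta$. For $|\zeta|\le4W$ and $|\mathbf g|\le c$, put $\hat h=(h_0+\zeta V)_{\mathbf g}$. Then

$$
\mathbb E\,\hat h^\dagger\hat h+\eta^2\le h_{0,\mathbf g}^\dagger h_{0,\mathbf g}+CW^2 .
$$

Concavity of $\ln\det$ and the volume bound near the loop give, for large samples,

$$
\frac1{2N}\,\mathbb E\ln\det(\hat h^\dagger\hat h+\eta^2)\le\Phi[h_{0,\mathbf g}]+CW^2\ell .
$$

This bounds $F_\eta$ from above. It also bounds the subharmonic function $\mathbb Ef[\hat h]$, whose value at $\zeta=0$ tends to $\Phi[h_{0,\mathbf g}]$. Lemmas 2 and 1, with $\alpha=W^4$, then give $\mathbb Ef[h_{\mathbf g}]\ge\Phi[h_{0,\mathbf g}]-CW^2\ell^2$. Since $\eta$ only increases the determinant,

$$
\big|F_\eta(\mathbf g)-\Phi[h_{0,\mathbf g}]\big|\le CW^2\ell^2\qquad(0<\eta\le W). \tag{16}
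$$

By Eq. (15), the left side of Eq. (14) is $e^2/\pi\hbar$ times

$$
\frac{F_\eta(\gamma\mathbf n)+F_\eta(-\gamma\mathbf n)-2F_\eta(\mathbf 0)}{\gamma^2}.
$$

This converges as $\eta\to0$, because $F_\eta$ is monotone in $\eta$ and bounded. By Eq. (16), it equals the clean second derivative up to the stated error. Finally, $h_{0,\mathbf g}(\mathbf k)=h_0(\mathbf k+i\mathbf g)$ is analytic. Taking the Laplacian of $\ln|h_0|$ in the complex direction $\mathbf n$ and integrating over $\mathbf k$ gives

$$
\partial_t^2\Phi[h_{0,t\mathbf n}]\big|_0=2\pi\int_{\mathbf k}\delta(\operatorname{Re}h_0)\,\delta(\operatorname{Im}h_0)\,|\mathbf n\cdot\nabla h_0|^2 .
$$

The $k_z$ integral yields the loop integral in Eq. (14). ∎

The last result concerns strong intracell disorder.

**Theorem 4.** *For $\beta=0$ and $W\ge70$, the moment $\mathbb E|h^{-1}(\mathbf r,\mathbf r')|^{3/4}$ decays exponentially with distance, uniformly in the size. A sample of $L^3$ cells has $\nu=0$ with probability at least $1-Ce^{-cL}$.*

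The first statement follows from the method of Aizenman and Molchanov [19]. Let $h_{(\mathbf r)}$ be $h$ with site $\mathbf r$ deleted. For $\mathbf r\ne\mathbf r'$,

$$
h^{-1}(\mathbf r,\mathbf r')=-h^{-1}(\mathbf r,\mathbf r)\sum_{|\mathbf e|=1}h(\mathbf r,\mathbf r+\mathbf e)\,h_{(\mathbf r)}^{-1}(\mathbf r+\mathbf e,\mathbf r').
$$

Only the first factor depends on $\omega^0_{\mathbf r}$. It has the form $(W\omega^0_{\mathbf r}-z)^{-1}$, whose $3/4$ moment is at most $4(2/W)^{3/4}$. The six hoppings sum to $3$, so their $3/4$ powers sum to at most $6\cdot2^{-3/4}$. Each iteration of the identity thus contributes a factor at most $24W^{-3/4}\le24\cdot70^{-3/4}<1$.

For the second statement, take $R=\lfloor L/8\rfloor-1$. By Eq. (12), $p\le Ce^{-cL}$ uniformly in $W\ge70$. The first reconnection argument shows that $\nu$ takes a single value with probability at least $1-2p$. At fixed $L$, the law of $\nu$ is continuous in $W$, so for large $L$ this value cannot change on $[70,\infty)$. As $W\to\infty$, $h$ is diagonally dominant with probability tending to one, so the value is zero. ∎

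In summary, weak chiral disorder increases the winding number of a WNL by $\kappa W^2$ per unit area, however large the sample. The added winding is carried by exact zero modes of the semi-infinite system. Its fractional density forbids localization at zero energy, and the dimerization-averaged conductivity is finite and positive in all directions. With intracell disorder, this phase gives way to a trivial Anderson insulator at finite $W$, which confirms the expectation of Ref. [3] that the winding number must vanish in large samples.

Several points remain open. We have not estimated $W_0$ or $L_0(W)$, and Eq. (14) is proved only as an average over the window. The finite zero-energy density of states, the multifractality of the surface states, and the power-law tail of $\nu$ at strong full disorder, all reported in Ref. [3], are not proved here.

---

[1] A. A. Burkov, M. D. Hook, and L. Balents, Phys. Rev. B **84**, 235126 (2011).

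[2] M. Gonçalves, P. Ribeiro, E. V. Castro, and M. A. N. Araújo, Phys. Rev. Lett. **124**, 136405 (2020).

[3] J. S. Silva, M. Gonçalves, E. V. Castro, P. Ribeiro, and M. A. N. Araújo, arXiv:2403.05298.

[4] X. Luo, B. Xu, T. Ohtsuki, and R. Shindou, Phys. Rev. B **101**, 020202 (2020).

[5] Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki, and R. Shindou, Phys. Rev. Lett. **131**, 056301 (2023).

[6] J. Claes and T. L. Hughes, Phys. Rev. B **101**, 224201 (2020).

[7] P. Zhao, Z. Xiao, Y. Zhang, and R. Shindou, arXiv:2402.02310.

[8] H. Schulz-Baldes and T. Stoiber, *Harmonic Analysis in Operator Algebras and its Applications to Index Theory and Topological Solid State Systems* (Springer, 2022).

[9] A. A. Burkov, arXiv:2609.16124.

[10] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[11] P. Śniady, arXiv:math/0105109.

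[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[13] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[14] C. W. Groth, M. Wimmer, A. R. Akhmerov, J. Tworzydło, and C. W. J. Beenakker, Phys. Rev. Lett. **103**, 196805 (2009).

[15] L. Molinari, J. Phys. A **36**, 4081 (2003).

[16] R. Aoun and C. Sert, *Law of large numbers for the spectral radius of random matrix products*, arXiv:1908.07469, Theorem 1.1 and Remark 1.3.

[17] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[18] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002).

[19] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
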